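\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}
\title[Multipliers of Musielak--Orlicz spaces]{Pointwise multipliers of Musielak--Orlicz spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Le\'snik and Tomaszewski which identifies the multipliers between two Musielak--Orlicz spaces by means of a generalized Young conjugate. It rests on the fact that a natural family of test functions is closed under maxima. One argument covers all $\sigma$-finite measures and all Musielak--Orlicz functions, and it gives absolute constants. We also correct the definition of the conjugate on atoms, and show by an example that a correction is necessary.
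\end{abstract}

\maketitle

\section{Introduction}

A function $y$ is a pointwise multiplier from a function space $X$ to a function space $Y$ if $xy\in Y$ whenever $x\in X$. Such functions form the space $M(X,Y)$, which for $Y=L^1$ is the K\"othe dual of $X$. For Orlicz spaces, partial descriptions of $M(X,Y)$ go back to Ando \cite{An60} and O'Neil \cite{ON65}; see also Maligranda--Nakai \cite{MN10}. The complete answer is
\begin{equation}\label{formula}
M(L^{\varphi_1},L^{\varphi})=L^{\varphi\ominus\varphi_1},
\end{equation}
where $\varphi\ominus\varphi_1(u)$ is the supremum of $\varphi(su)-\varphi_1(s)$ over a suitable range of $s$. It is due to Djakov and Ramanujan \cite{DR00} for sequence spaces, and to Le\'snik and Tomaszewski \cite{LT17} for function spaces. Kiwerski and Tomaszewski \cite{KT24} have since treated Calder\'on--Lozanovski\u{\i} spaces built on a rearrangement invariant space.

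Multipliers of Musielak--Orlicz spaces were studied by Nakai \cite{Na16} under additional hypotheses, and Le\'snik and Tomaszewski \cite[Theorem 9]{LT18} obtained \eqref{formula} in this setting for every $\sigma$-finite measure. Their proof constructs a function $x$ at which the supremum is attained. To this end they truncate the conjugate, reduce to simple multipliers and prove a measurable selection lemma. They also divide the non-atomic part of the measure space into four regions, according to which of $\varphi,\varphi_1$ take infinite values, and these regions require separate partition, embedding and support lemmas.

We show that no extremal function is needed. If $y\geq0$ has multiplier norm at most $1/2$, then the functions $x\geq 0$ in the unit ball of $L^{\varphi_1}$ that satisfy $\varphi_1(t,x(t))\leq\varphi(t,x(t)y(t))$ form a family closed under maxima. This family contains enough multiples of characteristic functions to control the conjugate, and monotone convergence finishes the proof. The truncation, the selection lemma, the reduction to simple multipliers and the four regions all disappear. Atoms enter only through the elementary Lemma \ref{range}.

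Two ingredients are borrowed. The first is the observation that, for $x$ as above, the bound $1$ on the modular improves itself to $1/2$. It comes from \cite{DR00}, and in \cite{LT17,LT18} it drives an induction over disjoint pieces of the extremal function. The second is the use of rational levels and finite maxima, familiar from the criterion for an inclusion between Musielak--Orlicz spaces over a non-atomic measure (see Ishii \cite{Is59}, \cite[\S 8]{Mu83} and \cite[Theorem 2.8.1]{DHHR11}; for sequences, see Shragin \cite{Sh76}). In the non-atomic case the harder half of \eqref{formula} can be deduced from that criterion, applied to $\varphi_1$ and $\varphi(t,sy(t))$. This moves the work into the proof of the criterion, where an almost extremal function is constructed and then cut down to a set on which its modular has a prescribed value. We use neither the criterion nor these two steps. Our contribution is the closure under maxima, which replaces them and also works in the presence of atoms.

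One point in the statement needs care. The bound on $s$ which \cite{LT18} imposes at an atom comes from a miscalculated norm of a characteristic function, and with that bound \eqref{formula} is false in general. We prove the theorem with this norm corrected and nothing else changed. Our references to \cite{LT18} concern the arXiv version, which we have not compared with the journal version.

Section 2 fixes the notation. Section 3 defines the conjugate and records its elementary properties. The theorem is proved in Section 4, and Section 5 explains the correction on atoms.

\section{Notation and preliminaries}

Let $(\Omega,\Sigma,\mu)$ be a complete $\sigma$-finite measure space, with non-atomic part $\Omega^c$ and purely atomic part $\Omega^a$. As in \cite{LT18}, the atoms are taken to be singletons, so $\Omega^a$ is countable. We use the standard fact that, for every $\varepsilon>0$, each measurable subset of $\Omega^c$ is a countable union of sets of measure at most $\varepsilon$. By $L^0$ we denote the space of real measurable functions, identified when equal a.e.

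A \emph{Young function} is a convex, left-continuous function from $[0,\infty)$ to $[0,\infty]$ which vanishes at $0$ and tends to $\infty$ at $\infty$. It is nondecreasing, and it may be infinite on all of $(0,\infty)$. Left-continuity is only a normalization; see Remark \ref{left}. A \emph{Musielak--Orlicz function} is a map $\varphi:\Omega\times[0,\infty)\to[0,\infty]$ such that $\varphi(\cdot,u)$ is measurable for each $u$ and $\varphi(t,\cdot)$ is a Young function for a.e. $t$. Discarding a null set, we assume the latter for all $t$. Put
\[
b_\varphi(t)=\sup\{u\geq0:\varphi(t,u)<\infty\},\qquad
\varphi^{-1}(t,v)=\inf\{u\geq0:\varphi(t,u)>v\}.
\]
The function $b_\varphi$ is measurable, since rational $u$ suffice in its definition. For $0\leq v<\infty$ the number $\varphi^{-1}(t,v)$ is finite, and left-continuity gives
\begin{equation}\label{inv}
\varphi(t,u)\leq v\iff u\leq\varphi^{-1}(t,v).
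\end{equation}

For $x\in L^0$ the function $\varphi(\cdot,|x(\cdot)|)$ is measurable, as one sees by approximating $|x|$ from below by simple functions. The modular and the Luxemburg--Nakano norm are
\[
I_\varphi(x)=\int_\Omega\varphi(t,|x(t)|)\,d\mu(t),\qquad
\norm{x}_\varphi=\inf\{\lambda>0:I_\varphi(x/\lambda)\leq1\}.
\]
The \emph{Musielak--Orlicz space} $L^\varphi$ is the Banach space of all $x\in L^0$ with $\norm{x}_\varphi<\infty$. Its support $\supp L^\varphi$ is the set $\{b_\varphi>0\}$, up to a null set. Convexity and monotone convergence yield the usual relations
\begin{equation}\label{nm}
I_\varphi(x)\leq1\iff\norm{x}_\varphi\leq1,\qquad
\norm{x}_\varphi\leq1\Longrightarrow I_\varphi(x)\leq\norm{x}_\varphi .
\end{equation}

When $\supp L^{\varphi_1}=\Omega$, we equip
\[
M(L^{\varphi_1},L^\varphi)=\{y\in L^0:xy\in L^\varphi\text{ for all }x\in L^{\varphi_1}\}
\]
with the norm $\norm{y}_M=\sup\{\norm{xy}_\varphi:\norm{x}_{\varphi_1}\leq1\}$. This supremum is finite for every multiplier $y$. Otherwise there would be $x_n$ with $\norm{x_n}_{\varphi_1}\leq2^{-n}$ and $\norm{x_ny}_\varphi\geq n$, and $x=\sum_n|x_n|\in L^{\varphi_1}$ would satisfy $xy\notin L^\varphi$.

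\section{Auxiliary results}

From now on $\varphi,\varphi_1$ are Musielak--Orlicz functions with $\supp L^{\varphi_1}=\Omega$. We may thus assume that $b_{\varphi_1}(t)>0$ for all $t$. For $t\in\Omega^a$ let
\begin{equation}\label{beta}
\beta(t)=\min\Big\{\varphi_1^{-1}\Big(t,\frac1{\mu(\{t\})}\Big),\ \frac{b_{\varphi_1}(t)}2\Big\},
\end{equation}
and put
\[
S(t)=\begin{cases}
[0,b_{\varphi_1}(t))&\text{if }t\in\Omega^c,\\
[0,\beta(t)]&\text{if }t\in\Omega^a.
\end{cases}
\]
In both cases $S(t)$ is an interval of positive length contained in $[0,b_{\varphi_1}(t))$, so $\varphi_1(t,\cdot)$ is finite on it. For each $s$ the set $\{t:s\in S(t)\}$ is measurable. The \emph{Young conjugate of $\varphi_1$ with respect to $\varphi$} is
\begin{equation}\label{conj}
\varphi\ominus\varphi_1(t,u)=\sup_{s\in S(t)}\{\varphi(t,su)-\varphi_1(t,s)\}.
\end{equation}

\begin{lemma}\label{rational}
The supremum in \eqref{conj} may be restricted to rational $s\in S(t)$, and $\varphi\ominus\varphi_1$ is a Musielak--Orlicz function.
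\end{lemma}

\begin{proof}
Each positive $s\in S(t)$ is an increasing limit of rationals from $S(t)$, so the first claim follows from left-continuity. It implies measurability in $t$. In the variable $u$ we have a supremum of convex, nondecreasing, left-continuous functions, and it inherits these properties. It is nonnegative (take $s=0$), vanishes at $u=0$, and tends to infinity (take any $s>0$).
\end{proof}

The next lemma contains all that the proof needs to know about $S(t)$ and about the measure.

\begin{lemma}\label{range}
(i) If $I_{\varphi_1}(x)\leq1$, then $|x(t)|/2\in S(t)$ for a.e. $t$.

(ii) For each $s\geq0$, the set $\{t:s\in S(t)\}$ is a countable union of measurable sets $A$ with $I_{\varphi_1}(s\chi_A)\leq1$.
\end{lemma}

\begin{proof}
(i) Since $\varphi_1(t,|x(t)|)<\infty$ a.e., we have $|x|\leq b_{\varphi_1}$ a.e., which settles the claim on $\Omega^c$. At an atom we also have $\varphi_1(t,|x(t)|)\leq1/\mu(\{t\})$, so $|x(t)|/2\leq\beta(t)$ by \eqref{inv}.

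(ii) Each atom of this set can serve as a set $A$, by \eqref{inv}. What remains is the union over $k\in\mathbb N$ of the sets $\{t\in\Omega^c:s\in S(t),\ \varphi_1(t,s)\leq k\}$. Write the $k$-th of them as a countable union of sets of measure at most $1/k$.
\end{proof}

\begin{remark}\label{left}
In \cite{LT18} a Young function need not be left-continuous at $b_\varphi$. Its left-continuous version $\tilde\varphi$ satisfies $\varphi(t,\lambda u)\leq\tilde\varphi(t,u)\leq\varphi(t,u)$ for all $0<\lambda<1$, so it has the same norm, the same $b_\varphi$ and the same inverse. The same inequalities hold between $\varphi\ominus\varphi_1$ and $\tilde\varphi\ominus\varphi_1$, while passing to $\tilde\varphi_1$ does not affect \eqref{conj} at all. Hence our normalization changes none of the norms in the theorem below.
\end{remark}

\section{Pointwise multipliers}

\begin{theorem}\label{main}
For any Musielak--Orlicz functions $\varphi,\varphi_1$ over $(\Omega,\Sigma,\mu)$ with $\supp L^{\varphi_1}=\Omega$, we have $M(L^{\varphi_1},L^\varphi)=L^{\varphi\ominus\varphi_1}$, and
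\[
\tfrac12\norm{y}_{\varphi\ominus\varphi_1}\leq\norm{y}_M\leq3\norm{y}_{\varphi\ominus\varphi_1}.
\]
\end{theorem}

\begin{proof}
Write $\psi=\varphi\ominus\varphi_1$. Suppose first that $I_\psi(y)\leq1$ and $I_{\varphi_1}(x)\leq1$. By Lemma \ref{range}(i) we may take $s=|x(t)|/2$ in \eqref{conj}, which gives
\[
I_\varphi(xy/2)\leq I_{\varphi_1}(x/2)+I_\psi(y)\leq\tfrac32 .
\]
By convexity $I_\varphi(xy/3)\leq1$. Thus $L^\psi\subset M(L^{\varphi_1},L^\varphi)$ and $\norm{y}_M\leq3\norm{y}_\psi$.

For the converse it suffices, by homogeneity, to prove that $I_\psi(y)\leq1$ for every multiplier $y\geq0$ with $\norm{y}_M\leq\frac12$. Let $K$ be the family of all measurable functions $x:\Omega\to[0,\infty)$ such that
\[
I_{\varphi_1}(x)\leq1\quad\text{and}\quad
\varphi_1(t,x(t))\leq\varphi(t,x(t)y(t))\ \text{ for all }t.
\]
If $x\in K$, then $\norm{xy}_\varphi\leq\frac12$, and so by \eqref{nm}
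\begin{equation}\label{half}
I_{\varphi_1}(x)\leq I_\varphi(xy)\leq\tfrac12 .
\end{equation}
It follows that \emph{$K$ is closed under maxima}. Indeed, for $x,x'\in K$ the function $\max\{x,x'\}$ satisfies the pointwise condition, because at each point it equals $x$ or $x'$, and
\[
I_{\varphi_1}(\max\{x,x'\})\leq I_{\varphi_1}(x)+I_{\varphi_1}(x')\leq1 .
\]

For rational $s\geq0$ put
\[
E_s=\{t:s\in S(t),\ \varphi_1(t,s)\leq\varphi(t,sy(t))\}.
\]
Intersecting $E_s$ with the sets from Lemma \ref{range}(ii), we write it as a countable union of sets $A$ with $s\chi_A\in K$. List the functions $s\chi_A$ so obtained, for all rational $s\geq 0$, in one sequence $(e_n)$. Then the functions $x_n=\max\{e_1,\dots,e_n\}$ increase and belong to $K$. By \eqref{half} and monotone convergence,
\[
h(t):=\sup_n\varphi(t,x_n(t)y(t))\quad\text{satisfies}\quad\int_\Omega h\,d\mu\leq\tfrac12 .
\]

Now fix $t$ and a rational $s\in S(t)$. If $t\in E_s$, then $x_n(t)\geq s$ for some $n$, so $\varphi(t,sy(t))\leq h(t)$. If $t\notin E_s$, then $\varphi(t,sy(t))<\varphi_1(t,s)$. In either case
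\[
\varphi(t,sy(t))-\varphi_1(t,s)\leq h(t).
\]
Lemma \ref{rational} gives $\psi(t,y(t))\leq h(t)$, and therefore $I_\psi(y)\leq\frac12$.
\end{proof}

\section{The conjugate on atoms}

The definition in \cite[Section 3]{LT18} differs from \eqref{conj} only in that the first entry of the minimum \eqref{beta} reads $1/\varphi^{-1}(t,1/\mu(\{t\}))$. This number is meant to be $1/\norm{\chi_{\{t\}}}_{\varphi_1}$, and it is used as such in \cite[(4.4)]{LT18}. However, \eqref{inv} gives
\[
1/\norm{\chi_{\{t\}}}_{\varphi_1}=\varphi_1^{-1}\big(t,1/\mu(\{t\})\big),
\]
which is the entry in \eqref{beta}. The following example shows that the difference matters.

\begin{example}
Take $\Omega=\mathbb N$, $\mu(\{n\})=2^{-n}$ and $\varphi(n,u)=\varphi_1(n,u)=u$. Both spaces are $L^1(\mu)$, so the multipliers are exactly the bounded sequences. The bound printed in \cite{LT18} is $s\leq2^{-n}$, and it produces the function $2^{-n}\max\{u-1,0\}$. The unbounded sequence $y(n)=n$ then has finite modular $\sum_n4^{-n}(n-1)$, so \eqref{formula} fails. In contrast, \eqref{beta} gives $\beta(n)=2^n$ and the modular $\sum_n\max\{|y(n)|-1,0\}$, which does generate $\ell^\infty$.
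\end{example}

\begin{remark}
Only the order of magnitude of $\beta$ is important. Suppose that $C\geq1$ and that $\gamma<b_{\varphi_1}$ satisfies $\beta/C\leq\gamma\leq C\beta$ on $\Omega^a$. Let $\psi_\gamma$ be given by \eqref{conj} with $\gamma$ in place of $\beta$. Replacing $s$ by $s/C$ and using $\varphi_1(t,s/C)\leq\varphi_1(t,s)$, we get
\[
\psi_\gamma(t,u/C)\leq\psi_\beta(t,u),\qquad
\psi_\beta(t,u/C)\leq\psi_\gamma(t,u).
\]
Hence $M(L^{\varphi_1},L^\varphi)=L^{\psi_\gamma}$ as well. In particular, Theorem \ref{main} gives the statement of \cite{LT18} exactly as printed whenever the printed bound is comparable to $\beta$. This includes all non-atomic measures and all non-trivial Orlicz sequence spaces. For counting measure and finite Young functions, the choice $\gamma=1$ gives the theorem of \cite{DR00}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{An60} T. Ando, \emph{On products of Orlicz spaces}, Math. Ann. \textbf{140} (1960), 174--186.

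\bibitem{DHHR11} L. Diening, P. Harjulehto, P. H\"ast\"o and M. R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev Spaces with Variable Exponents}, Lecture Notes in Math. 2017, Springer, 2011.

\bibitem{DR00} P. B. Djakov and M. S. Ramanujan, \emph{Multipliers between Orlicz sequence spaces}, Turk. J. Math. \textbf{24} (2000), 313--319.

\bibitem{Is59} J. Ishii, \emph{On equivalence of modular function spaces}, Proc. Japan Acad. \textbf{35} (1959), 551--556.

\bibitem{KT24} T. Kiwerski and J. Tomaszewski, \emph{A few last words on pointwise multipliers of Calder\'on--Lozanovski\u{\i} spaces}, arXiv:2410.01420.

\bibitem{LT17} K. Le\'snik and J. Tomaszewski, \emph{Pointwise multipliers of Orlicz function spaces and factorization}, Positivity \textbf{21} (2017), 1563--1573; arXiv:1605.08581.

\bibitem{LT18} K. Le\'snik and J. Tomaszewski, \emph{Pointwise multipliers of Musielak--Orlicz spaces and factorization}, arXiv:1812.05887; journal version in Rev. Mat. Complut. \textbf{34} (2021).

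\bibitem{MN10} L. Maligranda and E. Nakai, \emph{Pointwise multipliers of Orlicz spaces}, Arch. Math. \textbf{95} (2010), 251--256.

\bibitem{Mu83} J. Musielak, \emph{Orlicz Spaces and Modular Spaces}, Lecture Notes in Math. 1034, Springer, 1983.

\bibitem{Na16} E. Nakai, \emph{Pointwise multipliers on Musielak--Orlicz spaces}, Nihonkai Math. J. \textbf{27} (2016), 135--146.

\bibitem{ON65} R. O'Neil, \emph{Fractional integration in Orlicz spaces. I}, Trans. Amer. Math. Soc. \textbf{115} (1965), 300--328.

\bibitem{Sh76} I. V. Shragin, \emph{Conditions for the embedding of classes of sequences and their consequences}, Mat. Zametki \textbf{20} (1976), 681--692 (in Russian).

\end{thebibliography}
\end{document}
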